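\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\sF}{\mathsf F}
\newcommand{\sA}{\mathsf A}
\newcommand{\sN}{\mathsf N}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\FSym}{FSym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}
\title[Full groups of ample groupoids and Markov shifts]{Full groups of ample groupoids and of reducible topological Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

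\begin{abstract}
Let $\cG$ and $\cH$ be ample groupoids with $\sigma$-compact unit spaces in which every orbit has at least four points. We prove that their topological full groups are isomorphic if and only if $\cG$ and $\cH$ are isomorphic, and we determine the form of every isomorphism. The groupoids need not be effective, minimal or Hausdorff. The number four is optimal, and for effective groupoids the optimal number is three. As an application, the continuous full group classifies all surjective one-sided topological Markov shifts without one-point orbits up to continuous orbit equivalence.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Giordano, Putnam and Skau \cite{GPS}, modelled on Dye's work in ergodic theory \cite{Dye}, recovers a Cantor minimal system up to flip conjugacy from its topological full group. Matsumoto \cite{Ma2} found the counterpart for one-sided topological Markov shifts. Let $A$ be a square matrix with entries in $\{0,1\}$ which is \emph{essential}, that is, has no zero row or column. The shift $\sigma_A$ acts on the space $X_A$ of sequences $(x_n)_{n\in\N}$ with $A(x_n,x_{n+1})=1$ for all $n$. The continuous full group $\Gamma_A$ consists of the homeomorphisms $\tau$ of $X_A$ such that
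\[
\sigma_A^{k(x)}(\tau(x))=\sigma_A^{l(x)}(x),\qquad x\in X_A,
\]
for some continuous $k,l:X_A\to\Z_+$. Matsumoto's theorem says that if $A$ and $B$ are irreducible and satisfy condition (I), then every isomorphism $\Gamma_A\to\Gamma_B$ is spatial, that is, given by conjugation with a homeomorphism. By \cite{Ma1}, the two shifts are then continuously orbit equivalent.

This theorem has been extended to the topological full groups $\sF(\cG)$ of many ample groupoids $\cG$. Matui \cite{Mat1} treated minimal effective groupoids on the Cantor set, together with the commutator subgroups of their full groups. Closely related reconstruction theorems are due to Rubin \cite{Rub} and Medynets \cite{Med}. Matte Bon \cite{MB} dealt with minimal groupoids of germs, Hausdorff or not, and with all groups between $\sF(\cG)$ and Nekrashevych's alternating group $\sA(\cG)$ \cite{Nek}. He also described the homomorphisms between the groups $\Gamma_A$ for irreducible $A$. The most general groupoid theorem known to us without minimality is that of Nyland and Ortega \cite[Theorem B]{NO}. It applies to effective Hausdorff groupoids on locally compact Cantor spaces which are non-wandering and whose orbits have at least three points, and it does not cover commutator subgroups. They also have sharper results for graph groupoids. Matui \cite{Mat2} recently proved spatial rigidity for certain stabilizers of closed sets, which act non-minimally.

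These groupoid theorems all concern effective groupoids on spaces without isolated points. Without effectiveness, the results we know of concern particular families, such as wreath products \cite{Neu,Bod} and Brothier's extensions of Thompson's group $V$ \cite{Bro}. Some hypothesis is unavoidable, because every group is the full group of a groupoid with one unit. We show that a lower bound on the size of the orbits suffices, and we find the best bound.

One source of non-spatial automorphisms must be named first. Let $\cR_n$ be the full equivalence relation on $n$ points, and fix a non-inner automorphism $\omega$ of the symmetric group $\fS_6$. Suppose that $\cH=(\cR_6\times Z)\sqcup\cH'$ is a decomposition into clopen subgroupoids, where $Z$ is a space, possibly empty. Then $\sF(\cH)=C_c(Z,\fS_6)\times\sF(\cH')$, where $C_c$ denotes locally constant functions of compact support. Applying $\omega$ to the values of the first factor gives an automorphism of $\sF(\cH)$, which we call \emph{exceptional}. If no orbit has six points, the only exceptional automorphism is the identity.

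\begin{thm}\label{thm:main}
Let $\cG$ and $\cH$ be ample groupoids with $\sigma$-compact unit spaces. Assume either that all their orbits have at least four points, or that both are effective and all their orbits have at least three points. Then the following are equivalent:
\begin{enumerate}
\item $\sF(\cG)$ and $\sF(\cH)$ are isomorphic as abstract groups.
\item $\cG$ and $\cH$ are isomorphic as topological groupoids.
\end{enumerate}
More precisely, every isomorphism $\Phi:\sF(\cG)\to\sF(\cH)$ has the form
\[
\Phi(g)=\varepsilon\bigl(\phi(g)\chi(g)\bigr),\qquad g\in\sF(\cG),
\]
where $\phi:\cG\to\cH$ is an isomorphism of topological groupoids, $\chi$ is a homomorphism from $\sF(\cG)$ to the centre of $\sF(\cH)$, and $\varepsilon$ is an exceptional automorphism. In the effective case $\chi$ is trivial.
\end{thm}

The implication (i) $\Longrightarrow$ (ii) becomes false if either of the numbers four and three is lowered, and neither $\chi$ nor $\varepsilon$ can be omitted. With slightly larger orbits the theorem extends to subgroups.

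\begin{thm}\label{thm:alt}
Let $\cG$ and $\cH$ be ample groupoids all of whose orbits have at least seven points, and let
\[
\sA(\cG)\subset\Gamma\subset\sF(\cG),\qquad \sA(\cH)\subset\Lambda\subset\sF(\cH)
\]
be subgroups. Then every isomorphism $\Phi:\Gamma\to\Lambda$ has the form $\Phi(g)=\phi(g)\chi(g)$, where $\phi:\cG\to\cH$ is an isomorphism of topological groupoids and $\chi$ is a homomorphism from $\Gamma$ to the centre of $\sF(\cH)$. If $\cH$ is effective, then $\chi$ is trivial.
\end{thm}

This applies in particular to commutator subgroups. The number seven is optimal for the stated conclusion. We do not determine the least number for which such subgroups still determine the groupoid up to isomorphism.

For Markov shifts we can also allow orbits with two points. The shift $\sigma_A$ has a one-point orbit exactly when some column of $A$ has its only nonzero entry on the diagonal. We call a finite orbit of isolated points an \emph{isolated cycle}.

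\begin{thm}\label{thm:markov}
Let $A$ and $B$ be essential matrices with entries in $\{0,1\}$ such that neither shift has a one-point orbit. Then the following are equivalent:
\begin{enumerate}
\item $\Gamma_A$ and $\Gamma_B$ are isomorphic as abstract groups.
\item $\Gamma_A$ and $\Gamma_B$ are spatially isomorphic.
\item $(X_A,\sigma_A)$ and $(X_B,\sigma_B)$ are continuously orbit equivalent.
\end{enumerate}
If $X_A$ has no isolated cycle of length two or six, then every isomorphism $\Gamma_A\to\Gamma_B$ is spatial.
\end{thm}

Thus irreducibility and condition (I) can both be removed from Matsumoto's theorem. The hypothesis on one-point orbits cannot be removed.

The proof first identifies the kernel of the action on the unit space, then the unit space, and then the arrows. Brothier \cite{Bro} follows the same order for his groups, with Rubin's theorem as the middle step. Rubin's theorem for locally dense actions does not apply here. We locate points through germ stabilizers, in the spirit of \cite{MB}, and use a counting argument in finite alternating groups. High transitivity of the actions on orbits is used throughout. For related uses of it, and of mixed identities, see \cite{LBMB,HO}.

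Section 2 collects the basic facts. Section 3 shows that isomorphisms preserve the kernel of the action. Section 4 matches the points of the two unit spaces, apart from certain orbits with six points, which are treated in Section 5. Section 6 reconstructs the arrows. Section 7 completes the proofs and gives the corollaries and the examples showing optimality.

\section{The full groups and their multisections}

An \emph{ample groupoid} is a topological groupoid $\cG$ whose source and range maps $s,r$ are local homeomorphisms, and whose unit space $X$ is locally compact Hausdorff with a basis of compact open sets. We do not assume that $\cG$ is Hausdorff or second countable. An arrow $\gamma$ with $s(\gamma)=x$ and $r(\gamma)=x'$ is written $\gamma:x\to x'$. A \emph{bisection} is a set of arrows on which $s$ and $r$ are injective. The groupoid is \emph{effective} if the interior of its set of isotropy arrows is $X$.

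Let $g$ be an open bisection with $s(g)=r(g)=X$. Write $g_x$ for its arrow with source $x$, and put
\[
g(x)=r(g_x),\qquad \supp g=\{x\in X\mid g_x\ne x\}.
\]
The support is closed, because $X$ is open in $\cG$.

\medskip\noindent
{\bf Definition} (cf.\ \cite{Mat1,NO}). The \emph{topological full group} $\sF(\cG)$ is the group of all such bisections with compact support, with the product $(gh)_x=g_{h(x)}h_x$. The kernel of its action on $X$ is denoted by $\sN(\cG)$.
\medskip

We have $\supp(hgh^{-1})=h(\supp g)$, and elements with disjoint supports commute. A compact open bisection of isotropy arrows extends by units to an element of $\sN(\cG)$. Hence $\cG$ is effective if and only if $\sN(\cG)$ is trivial. Also, an element of $\sN(\cG)$ can be restricted to any compact open set. By compactness we obtain:

\begin{itemize}
\item[(N)] Given $a\in\sN(\cG)$ and an open cover of $\supp a$, we can write $a$ as a product of elements of $\sN(\cG)$ with disjoint supports, each supported in a member of the cover.
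\end{itemize}

Following Nekrashevych \cite{Nek}, a \emph{multisection} of degree $n$ consists of compact open bisections $B_1,\dots,B_n$ with a common nonempty source $U_1=B_1\subset X$ and pairwise disjoint ranges $U_1,\dots,U_n$, called its \emph{sheets}. It defines an embedding of $\fS_n$ in $\sF(\cG)$ by
\[
\pi\longmapsto\bigcup_i B_{\pi(i)}B_i^{-1}\ \cup\ \Bigl(X\setminus\bigcup_iU_i\Bigr).
\]
The images of transpositions and $3$-cycles under such embeddings are called \emph{transpositions} and \emph{$3$-cycles} of $\cG$. The $3$-cycles generate a normal subgroup $\sA(\cG)$ of $\sF(\cG)$.

Any arrows $x_1\to x_i$, where $x_1,\dots,x_n$ are distinct and $2\le i\le n$, lie in a multisection with arbitrarily small sheets. Two multisections through the same arrows agree over a neighbourhood of $x_1$. A clopen partition of $U_1$ splits a transposition or $3$-cycle into factors of the same kind with disjoint supports. By compactness we obtain:

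\begin{itemize}
\item[(M)] If all orbits have at least $n\ge3$ points, each $3$-cycle $c$ is a product of $3$-cycles belonging to multisections of degree $n$. If all orbits have at least $n+1$ points and $x\notin\supp c$, these multisections can be chosen so that no sheet contains $x$.
\end{itemize}

Until the end of Section 6 we fix ample groupoids $\cG,\cH$ with unit spaces $X,Y$, and an isomorphism $\Phi:\Gamma\to\Lambda$, in one of the following three cases.
\begin{itemize}
\item[(E)] $\Gamma=\sF(\cG)$ and $\Lambda=\sF(\cH)$, both groupoids are effective, and all orbits have at least three points.
\item[(F)] $\Gamma=\sF(\cG)$ and $\Lambda=\sF(\cH)$, and all orbits have at least four points.
\item[(A)] $\sA(\cG)\subset\Gamma\subset\sF(\cG)$ and $\sA(\cH)\subset\Lambda\subset\sF(\cH)$, and all orbits have at least seven points.
\end{itemize}
In cases (E) and (F) we assume that $X$ and $Y$ are $\sigma$-compact. This is used only in Lemma \ref{lem:six}. The hypotheses are symmetric in the two groupoids. We let $\Gamma$ act on $Y$ through $\Phi$. For $x\in X$ and compact open $U\subset X$ we put
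\[
\Gamma^x=\{g\in\Gamma\mid x\notin\supp g\},\quad N=\Gamma\cap\sN(\cG),\quad N_U=\{a\in N\mid\supp a\subset U\}.
\]
Each $N_U$ is normal in $N$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item The group $\Gamma$ is highly transitive on each infinite orbit in $X$. On a finite orbit it induces the symmetric group in cases {\rm(E)} and {\rm(F)}, and at least the alternating group in case {\rm(A)}.
\item If $x\ne z$, then $\Gamma^z$ moves $x$, and $\Gamma=\langle\Gamma^x,\Gamma^z\rangle$.
\item Every arrow belongs to an element of $\sA(\cG)$, and $[\sN(\cG),\sF(\cG)]\subset\sA(\cG)$.
\item In cases {\rm(F)} and {\rm(A)}, the centralizer of $\sA(\cG)$ in $\sF(\cG)$ is the centre of $\sF(\cG)$, and it is contained in $\sN(\cG)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This follows from the existence of multisections through any finite subset of an orbit.

(ii) Every arrow $\gamma:x\to x'$ with $x'\ne z$ belongs to an element of $\Gamma^z$. Indeed, if $x'\ne x$, take a transposition containing $\gamma$ whose support misses $z$, or such a $3$-cycle in case (A). If $x'=x$, factor $\gamma$ through a point other than $x$ and $z$. It follows that $\Gamma^z$ moves $x$, and that $g\in\Gamma^z\Gamma^x$ whenever $g(x)\ne z$. If $g(x)=z$, first multiply $g$ on the left by an element of $\Gamma^x$ which moves $z$.

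(iii) An arrow with distinct endpoints lies in a $3$-cycle, and every isotropy arrow is a product of two such arrows. So $g\in\sF(\cG)$ agrees near each point with some $h\in\sA(\cG)$. If $a\in\sN(\cG)$ is supported where they agree, then $gag^{-1}=hah^{-1}$, which equals $a$ modulo $\sA(\cG)$. Now use (N).

(iv) Let $g$ commute with all $3$-cycles. If $g(x)\ne x$, there is a $3$-cycle whose support contains $x$ but not $g(x)$, which is impossible. So $g\in\sN(\cG)$. We then have $\gamma g_x=g_{x'}\gamma$ for each $\gamma:x\to x'$ lying in an element of $\sA(\cG)$, and hence for every arrow. Thus $g$ is central.
\end{proof}

We use some classical facts about permutation groups \cite[Sections 3.3, 7.2 and 8.2]{DM}. For a set $O$, let $\FSym(O)$ and $\Alt(O)$ be the groups of finitary and of even finitary permutations. Call $H\subset\Sym(O)$ \emph{large} if either $O$ is infinite and $H$ is highly transitive, or $5\le|O|<\infty$ and $H\supset\Alt(O)$.
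\begin{itemize}
\item[(P1)] A large group has trivial centralizer in $\Sym(O)$, and its nontrivial normal subgroups are large. In particular, no two of these subgroups centralize each other.
\item[(P2)] A highly transitive group of finitary permutations of an infinite set $O$ contains $\Alt(O)$.
\item[(P3)] Every isomorphism $\Alt(\Omega)\to\Alt(O)$ with $|\Omega|\ge7$ is induced by a bijection $\Omega\to O$. So is every isomorphism $\Sym(\Omega)\to\Sym(O)$ with $3\le|\Omega|<\infty$ and $|\Omega|\ne6$.
\item[(P4)] The outer automorphism group of $\fS_6$ has order two. A non-inner automorphism exchanges the cycle types $2$ and $2^3$, exchanges $3$ and $3^2$, and preserves $2^2$. It sends point stabilizers to transitive subgroups. It exchanges the stabilizers of two-point subsets with the stabilizers of partitions into three pairs.
\end{itemize}

\section{The kernel of the action}

In this section we show that the two actions of $\Gamma$ have the same kernel.

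\begin{prop}\label{prop:kernel}
We have $\Phi(N)=\Lambda\cap\sN(\cH)$.
\end{prop}

\begin{proof}
There is nothing to prove in case (E). Let $\Omega\subset Y$ be an orbit and $\rho:\Gamma\to\Sym(\Omega)$ the action on it. By symmetry it suffices to show that $\rho(N)=1$. Suppose not. Since $\rho(\Gamma)$ has trivial centre, Lemma \ref{lem:basic} (iii) gives $\rho(\sA(\cG))\ne1$.

Case 1: $|\Omega|\ge5$.

Call a compact open set $U\subset X$ \emph{displaceable} if $g(U)\cap U=\emptyset$ for some $g\in\Gamma$. In that case $\rho(N_U)$ and $\rho(N_{g(U)})$ are conjugate, commute with each other, and are normal in the large group $\rho(N)$. By (P1) they are trivial.

In case (F), the groups $N_U$ with $U$ displaceable generate $N$ by (N), a contradiction. In case (A), let $c$ be a $3$-cycle belonging to a multisection of degree six. Then $U=\supp c$ is displaceable, and $[N,c]\subset N_U$. These $3$-cycles generate $\sA(\cG)$ by (M). Hence $\rho(N)$ centralizes $\rho(\sA(\cG))$, contradicting (P1).

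Case 2: $|\Omega|=4$.

Here we are in case (F), $\rho(\Gamma)=\fS_4$, and $\rho(N)$ contains the normal Klein four-group. By (N), there is $x\in X$ such that $\rho(N_U)\ne1$ for every compact open neighbourhood $U$ of $x$. Let $c$ be a $3$-cycle in $\Gamma^x$. It centralizes $N_U$ for small $U$. If $\rho(c)\ne1$, then $\rho(N_U)$ lies in the centralizer $\langle\rho(c)\rangle$ of $\rho(c)$, and so has order three. This is impossible, since $\rho(N_U)$ is normalized by the Klein four-group. Thus $\rho(c)=1$.

Any $3$-cycle in a multisection of degree four is conjugate to one whose support misses $x$. By (M) we get $\rho(\sA(\cG))=1$, a contradiction.
\end{proof}

\section{Partners of points}

In this section we associate points of $X$ with points of $Y$, and prove Proposition \ref{prop:dense}.

\medskip\noindent
{\bf Definition.} A point $x\in X$ is a \emph{partner} of $y\in Y$ if $\Gamma^x$ fixes $y$. An orbit $\Omega\subset Y$ is \emph{twisted} if it has six points and there are a six-point orbit $O\subset X$ and an isomorphism $\omega':\Sym(\Omega)\to\Sym(O)$, not induced by a bijection, such that $g|_O=\omega'(g|_\Omega)$ for all $g\in\Gamma$. Let $Y_1$ be the set of points which have a partner, and $Y_2$ the union of the twisted orbits.
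\medskip

Twisted orbits do not occur in case (A). We write $X^+$ and $Y^+$ for the compact spaces obtained by adding a point $\infty$ fixed by $\Gamma$.

\begin{lem}\label{lem:partner}
Each $y\in Y_1$ has exactly one partner $p(y)$. The set $Y_1$ is closed and invariant, and $p:Y_1\to X$ is continuous and equivariant. Moreover $Y_1\cap Y_2=\emptyset$.
\end{lem}

\begin{proof}
A point with two partners would be fixed by $\Gamma$, by Lemma \ref{lem:basic} (ii). Equivariance follows from $g\Gamma^xg^{-1}=\Gamma^{g(x)}$.

Let $y_i\in Y_1$ be a net with $y_i\to y\in Y$ and $p(y_i)\to x\in X^+$. If $x\notin\supp g$, then eventually $g\in\Gamma^{p(y_i)}$, so $g$ fixes $y$. As $\Gamma$ does not fix $y$, we have $x\ne\infty$, and $x$ is the partner of $y$. Since $X^+$ is compact, this proves that $Y_1$ is closed and $p$ is continuous.

Let $\Omega$ be twisted, with corresponding orbit $O$. For any $x\in X$, the group induced by $\Gamma^x$ on $O$ contains a point stabilizer of $\Sym(O)$. By (P4), $\Gamma^x$ is transitive on $\Omega$. So no point of $\Omega$ has a partner.
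\end{proof}

\begin{lem}\label{lem:count}
If $y\in Y\setminus Y_1$, then there are a neighbourhood $V$ of $y$ and an integer $n$ such that every orbit meets $V$ in fewer than $n$ points.
\end{lem}

\begin{proof}
For each $x\in X$, some element of $\Gamma^x$ moves $y$. Take one element which moves $y$ and cover its compact support in $X$. We obtain $g_1,\dots,g_k\in\Gamma$, all moving $y$, such that every point of $X$ is fixed by at least one $g_i$. Choose an open neighbourhood $V$ of $y$ with $g_i(V)\cap V=\emptyset$ for all $i$, and choose $n\ge6$ with
\begin{equation}\label{eq:n}
\frac1n+\frac1{(n-1)^2}<\frac1{k^4}.
\end{equation}

Suppose that $V$ contains $n$ points of one orbit. A multisection of $\cH$ with sheets in $V$ gives a subgroup $G\subset\Gamma$, isomorphic to the alternating group $\fA_n$, which commutes with each $g_iGg_i^{-1}$. By Proposition \ref{prop:kernel}, $G$ has a nontrivial orbit $T\subset X$, and $|T|\ge n$. One of the $g_i$, say $g$, fixes pointwise a set $W\subset T$ with $\delta=|W|/|T|\ge1/k$.

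Let $a,b\in G$ and $x\in T$, and suppose that $x$, $ax$, $bx$ and $abx$ all lie in $W$. The element $a'=gag^{-1}$ satisfies $a'x=ax$ and $a'bx=abx$, and it commutes with $b$. Hence
\[
abx=a'bx=ba'x=bax.
\]
Now choose $a,b\in G$ and $x\in T$ uniformly and independently. Then $x$ and $bx$ are independent and uniform in $T$, and so are $x$ and $ax$. The four points lie in $W$ exactly when $x$ and $bx$ lie in $W\cap a^{-1}W$. Therefore
\[
\mathbb P(abx=bax)\ \ge\ \mathbb E_a\Bigl(\frac{|W\cap a^{-1}W|}{|T|}\Bigr)^2\ \ge\ \Bigl(\mathbb E_a\frac{|W\cap a^{-1}W|}{|T|}\Bigr)^2=\delta^4\ge\frac1{k^4}.
\]

On the other hand, write the permutation character of $T$ as $\sum_\psi m_\psi\psi$ with $\psi$ irreducible. By Frobenius' formula, the mean of $\psi([a,b])$ over $a,b\in G$ is $1/\psi(1)$. The trivial character has multiplicity one, every other irreducible character of $\fA_n$ has degree at least $n-1$, and $\sum_\psi m_\psi\psi(1)=|T|$. So
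\[
\mathbb P(abx=bax)=\frac1{|T|}\sum_\psi\frac{m_\psi}{\psi(1)}\le\frac1n+\frac1{(n-1)^2}.
\]
This contradicts \eqref{eq:n}.
\end{proof}

\begin{lem}\label{lem:wander}
Let $V\subset Y$ be a nonempty compact open set which meets each orbit at most once. Then $V$ meets $Y_1\cup Y_2$.
\end{lem}

\begin{proof}
The orbits with at least four points have open union. After shrinking $V$, we may assume that the orbits meeting $V$ either all have three points or all have at least four. Put $d=1$ or $d=2$ accordingly. For such an orbit $\Omega$, put $\Sigma(\Omega)=\FSym(\Omega)$ in cases (E) and (F), and $\Sigma(\Omega)=\Alt(\Omega)$ in case (A). The $d$-th derived subgroup $\Sigma(\Omega)^{(d)}$ is the smallest nontrivial normal subgroup of $\Sigma(\Omega)$.

Let $\widetilde V$ be the open set formed by the orbits meeting $V$. Let $\beta:\widetilde V\to V$ send each point to the point of its orbit in $V$. This map is locally given by bisections, so it is a local homeomorphism. In particular, a compact subset of $\widetilde V$ meets each orbit in a finite set.

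For clopen $W\subset V$, consider the subgroup of $\Lambda$ generated by the transpositions supported in $\beta^{-1}(W)$, or by the $3$-cycles supported there in case (A). Let $M(W)$ be its preimage in $\Gamma$. Then $M(W)$ is normal in $\Gamma$,
\[
M(W\sqcup W')=M(W)\times M(W'),
\]
and $M(V)$ induces exactly $\Sigma(\Omega)$ on each orbit $\Omega$ meeting $V$.

By Proposition \ref{prop:kernel}, $M(V)^{(d)}$ acts nontrivially on some orbit $O\subset X$. Let $\rho:\Gamma\to\Sym(O)$ be the action on it. Every nonabelian normal subgroup of $\rho(\Gamma)$ has trivial centralizer, by (P1) or by inspection of $\fS_3$ and $\fS_4$. So in any finite clopen partition of $V$, exactly one member $W$ has $\rho(M(W)^{(d)})\ne1$, and every other member $W'$ has $\rho(M(W'))=1$. The distinguished members form an ultrafilter of clopen subsets of $V$. Thus there is $y\in V$ such that
\begin{equation}\label{eq:ultra}
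\rho(M(W))=1\quad\text{whenever } y\notin W.
\end{equation}

Let $\Omega$ be the orbit of $y$, and suppose that $m\in M(V)$ acts trivially on $\Omega$. Since $\beta$ is invariant and locally injective, the points of $Y$ moved by $m$ form a compact open subset of $\widetilde V$. Its image $W$ under $\beta$ is clopen and omits $y$. Write $m=m_1m_2$ with $m_1\in M(W)$ and $m_2\in M(V\setminus W)$. Then $m_2$ acts trivially on $Y$, and hence on $X$. By \eqref{eq:ultra}, $\rho(m)=1$.

So $\rho|_{M(V)}$ factors through a homomorphism $\bar\rho:\Sigma(\Omega)\to\rho(\Gamma)$. It is nontrivial on $\Sigma(\Omega)^{(d)}$, and therefore injective. Its image is normal in $\rho(\Gamma)$, and
\begin{equation}\label{eq:equiv}
\bar\rho\bigl(g|_\Omega\,\pi\,g|_\Omega^{-1}\bigr)=\rho(g)\bar\rho(\pi)\rho(g)^{-1},\qquad g\in\Gamma,\ \pi\in\Sigma(\Omega).
\end{equation}

Case 1: $\Omega$ is finite.

The image of $\bar\rho$ is finite and transitive, so $O$ is finite. Being nonabelian and normal, the image is $\Alt(O)$ or $\Sym(O)$. In cases (E) and (F) it has a subgroup of index two, so it is $\Sym(O)$. In case (A) it is simple, so it is $\Alt(O)$. In either event $|O|=|\Omega|$.

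Case 2: $\Omega$ is infinite.

Then $O$ is infinite. Let $u$ be the image under $\bar\rho$ of a cycle of length three in $\Alt(\Omega)$. A product of two cycles of length three has order dividing $30$. So \eqref{eq:equiv} gives $(vuv^{-1}u)^{30}=1$ for every $v\in\rho(\Gamma)$.

Suppose that $u$ moves infinitely many points. Choose $z_0,\dots,z_{30}$ in distinct nontrivial cycles of $u$. By high transitivity there is $v\in\rho(\Gamma)$ with $v(z_j)=u(z_j)$ and $v(u(z_j))=z_{j+1}$ for $0\le j<30$. Then $vuv^{-1}u$ sends $z_j$ to $z_{j+1}$, a contradiction. Hence $u$ is finitary of order three, and $\bar\rho(\Alt(\Omega))\subset\Alt(O)$. Equality holds by (P1) and (P2).

We have now shown that $\bar\rho$ restricts to an isomorphism between the symmetric groups, or between the alternating groups, of $\Omega$ and $O$, as in (P3) or with $|\Omega|=6$. Suppose that it is induced by a bijection $\iota:\Omega\to O$. The groups in question have trivial centralizers, so $\iota$ is equivariant by \eqref{eq:equiv}. Thus $\iota(y)$ is a partner of $y$. Otherwise $|\Omega|=6$, and \eqref{eq:equiv} gives $\rho(g)=\bar\rho(g|_\Omega)$ for all $g$. Then $\Omega$ is twisted.
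\end{proof}

\begin{prop}\label{prop:dense}
The set $Y\setminus Y_1$ is contained in the closure of $Y_2$.
\end{prop}

\begin{proof}
Let $V$ be a nonempty open subset of the open set $Y\setminus Y_1$. By Lemma \ref{lem:count}, after shrinking $V$ there is a largest number $n$ of points in which an orbit meets $V$. Take a multisection of degree $n$ with sheets in $V$. An orbit meeting its first sheet twice would meet $V$ at least $2n$ times. So Lemma \ref{lem:wander} applies to that sheet, and $V$ meets $Y_2$.
\end{proof}

\section{Orbits with six points}

In this section we show that the twisted orbits are accounted for by an exceptional automorphism. The two lemmas concern cases (E) and (F).

\begin{lem}\label{lem:closed}
The set $Y_2$ is closed.
\end{lem}

\begin{proof}
Let $y_i\to y$ be a net with $y_i$ in a twisted orbit $\Omega_i$, and let $O_i\subset X$ be the corresponding orbit. Label $\Omega_i$ and $O_i$ by $I=\{1,\dots,6\}$ so that $y_i$ has label $1$ and the twisting isomorphism becomes $\omega$. Pass to a universal subnet. The permutation of $I$ induced by $g\in\Gamma$ on $\Omega_i$ is then eventually constant, say equal to $\lambda(g)$. The labelled points converge, and their limits give maps
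\[
e:I\to Y^+,\qquad f:I\to X^+,\qquad e(1)=y.
\]
These are equivariant for the actions $\lambda$ and $\omega\lambda$ of $\Gamma$ on $I$, respectively.

If $e(j)$ lies outside the support of $\Phi(g)$, then $\lambda(g)$ fixes $j$. In particular, $j$ is fixed by $\lambda(\Gamma)$ when $e(j)=\infty$. When $e(j)\ne\infty$, the orbit of $j$ maps onto an orbit in $Y$. The same statements hold for $f$. Hence neither $\lambda(\Gamma)$ nor $\omega\lambda(\Gamma)$ has an orbit of size two.

We claim that $e$ takes each value in $Y$ at most once. Otherwise, since orbits have at least three points, $e$ maps $I$ two-to-one onto an orbit with three points. Then $\lambda(\Gamma)$ preserves a partition into three pairs. A multisection through the three points gives a copy of $\fS_3$ in $\lambda(\Gamma)$, generated by elements of cycle types $2^2$ and $3^2$. By (P4), $\omega\lambda(\Gamma)$ preserves a two-point set, and so fixes it pointwise. We get a copy of $\fS_3$ in $\fS_4$ generated by elements of types $2^2$ and $3$. But two such elements generate $\fA_4$. This proves the claim. Likewise $f$ takes each value in $X$ at most once.

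A transposition of $\cH$ through $y$ with small sheets now gives a transposition in $\lambda(\Gamma)$. So $\omega\lambda(\Gamma)$ contains an involution without fixed points. Its orbits thus have even size greater than two, and it is transitive. Therefore $f$ is a bijection onto an orbit in $X$, and $\omega\lambda(\Gamma)=\fS_6$ by Lemma \ref{lem:basic} (i). Then $\lambda(\Gamma)=\fS_6$, and $e$ is a bijection onto the orbit of $y$. This orbit is twisted.
\end{proof}

By Lemma \ref{lem:partner}, Proposition \ref{prop:dense} and Lemma \ref{lem:closed}, $Y=Y_1\sqcup Y_2$ is a partition into invariant clopen sets.

\begin{lem}\label{lem:six}
The restriction $\cH|_{Y_2}$ is isomorphic to $\cR_6\times Z$ for some space $Z$.
\end{lem}

\begin{proof}
Each point of $Y_2$ lies in a multisection of degree six with sheets in $Y_2$. As all orbits in $Y_2$ have six points, the union of these sheets is invariant, and each sheet meets each orbit at most once. By $\sigma$-compactness, $Y_2$ is a disjoint union of such compact open invariant sets. It remains to show that the isotropy groups over $Y_2$ are trivial.

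Let $\Omega$ be twisted, with corresponding orbit $O\subset X$ and isotropy group $L$. Restricting bisections to $\Omega$ gives a homomorphism $\pi:\Gamma\to L^6\rtimes\fS_6$. Every arrow from a sheet to itself is an isotropy arrow. Hence Proposition \ref{prop:kernel} gives $\pi(N)=L^6$. By (N), $L^6$ is generated by the normal subgroups $P=\pi(N_U)$, where $U\subset X$ is compact open and contains at most one point of $O$.

For such $U$, the elements of $\Gamma$ supported outside $U$ centralize $N_U$. They induce at least a point stabilizer on $O$, so they are transitive on $\Omega$ by (P4). Hence the six coordinates of any element of $P$ are conjugate in $L$. If $L_j$ is the $j$-th factor of $L^6$, it follows that $[P,L_j]\subset P\cap L_j=1$. So every $P$ is central in $L^6$, and $L$ is abelian. Then every $P$ lies in the diagonal of $L^6$. As these groups generate $L^6$, we conclude that $L=1$.
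\end{proof}

\begin{prop}\label{prop:space}
There are an automorphism $\varepsilon$ of $\Lambda$ and a homeomorphism $h:X\to Y$ such that $\varepsilon^{-1}\Phi(g)$ acts on $Y$ as $hgh^{-1}$ for every $g\in\Gamma$. Here $\varepsilon$ is exceptional in cases {\rm(E)} and {\rm(F)}, and is the identity in case {\rm(A)}.
\end{prop}

\begin{proof}
In cases (E) and (F), let $\varepsilon$ be the exceptional automorphism given by Lemma \ref{lem:six}, and replace $\Phi$ by $\varepsilon^{-1}\Phi$. The action on $Y_1$ is unchanged. By (P4), each formerly twisted orbit becomes isomorphic, as a $\Gamma$-set, to an orbit in $X$. So every point of $Y$ now has a partner. In case (A) this already holds by Proposition \ref{prop:dense}.

By Lemma \ref{lem:partner} no orbit in $Y$ is twisted, and hence no orbit in $X$ is twisted for $\Phi^{-1}$. Applying Proposition \ref{prop:dense} and Lemma \ref{lem:partner} in both directions, we obtain continuous equivariant maps $p:Y\to X$ and $h:X\to Y$. The point $ph(x)$ is fixed by $\Gamma^x$, so it equals $x$ by Lemma \ref{lem:basic} (ii). By symmetry $hp$ is the identity too.
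\end{proof}

\section{Reconstruction of the arrows}

In this section we are in case (F) or (A). By Proposition \ref{prop:space}, we may assume that $X=Y$ and that $g$ and $\Phi(g)$ induce the same homeomorphism for every $g\in\Gamma$. Their supports may still differ. We first show that this does not happen for $3$-cycles.

\begin{lem}\label{lem:support}
If $c$ is a $3$-cycle of $\cG$ and $x\notin\supp c$, then $\Phi(c)_x=x$.
\end{lem}

\begin{proof}
Let $\Delta$ be the group of elements of $\Gamma$ which act trivially on a neighbourhood of $x$. It contains $\Gamma^x$ and $N$. The formula $\theta(g)=\Phi(g)_x$ defines a homomorphism from $\Delta$ to the isotropy group of $\cH$ at $x$. Put $L=\theta(N)$.

We first show that $\theta(\Delta)=L$. Given $g\in\Delta$, restrict $\Phi(g)$ to a small compact open neighbourhood $W$ of $x$ and extend it by units. This gives $b\in\sN(\cH)$. For $W$ small enough, there is a $3$-cycle $t$ of $\cH$ with $t(W)\cap W=\emptyset$. The element $btb^{-1}t^{-1}$ lies in $\sA(\cH)\cap\sN(\cH)\subset\Phi(N)$, and its arrow at $x$ is $\theta(g)$.

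Call a compact open set $U$ \emph{$x$-displaceable} if $g(U)\cap U=\emptyset$ for some $g\in\Gamma^x$. Since $\theta(N_U)$ is normal in $L$ and $\theta(g)\in L$, we then have
\[
\theta(N_{g(U)})=\theta(g)\theta(N_U)\theta(g)^{-1}=\theta(N_U).
\]
As $N_U$ and $N_{g(U)}$ commute, $\theta(N_U)$ is an abelian normal subgroup of $L$.

Case (F).

Here $N$ is generated by $N_U$ and its centralizer, because elements of $N$ can be restricted to $U$ and to $X\setminus U$. So $\theta(N_U)$ is central in $L$ whenever $U$ is $x$-displaceable. Every point other than $x$ has an $x$-displaceable neighbourhood. By (N), for each compact open neighbourhood $W$ of $x$, the group $L$ is therefore generated by $\theta(N_W)$ and its own centre. Any $g\in\Gamma^x$ centralizes $N_W$ for small $W$. Hence $\theta(\Gamma^x)$ is central in $L$. Now $c$ is a commutator of two transpositions in $\Gamma^x$, and so $\theta(c)=1$.

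Case (A).

By (M), we may assume that $c$ belongs to a multisection of degree six whose sheets miss $x$. Let $G\cong\fA_6$ be the corresponding subgroup of $\Gamma^x$. Some element of $G$ displaces $U=\supp c$, so $\theta(N_U)$ is abelian. Since $[N,c]\subset N_U$, the element $\theta(c)$ is central in $L$ modulo $\theta(N_U)$. Its normal closure in $L$ is thus metabelian. This normal closure contains the perfect group $\theta(G)$. Hence $\theta(G)=1$, and in particular $\theta(c)=1$.
\end{proof}

\begin{prop}\label{prop:arrows}
There is an isomorphism $\phi:\cG\to\cH$ of topological groupoids such that $\phi(g)=\Phi(g)$ for all $g\in\sA(\cG)$.
\end{prop}

\begin{proof}
For $\gamma:x\to x'$ with $x\ne x'$, choose a $3$-cycle $c$ with $c_x=\gamma$, and put
\begin{equation}\label{eq:phi}
\phi(\gamma)=\Phi(c)_x.
\end{equation}
By Lemma \ref{lem:support}, this value is unchanged when $c$ is restricted to smaller sheets around $x$, $x'$ and $c(x')$.

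Let $c'$ be another choice. If $c(x')\ne c'(x')$, then after shrinking we may assume that $c=(1\,2\,3)$ and $c'=(1\,2\,4)$ in one multisection of degree four, with $x$ in the first sheet. Then $c^{-1}c'$ is a $3$-cycle whose support misses $x$, and Lemma \ref{lem:support} gives $\Phi(c)_x=\Phi(c')_x$. If $c(x')=c'(x')$, compare both with a $3$-cycle passing through a fourth point of the orbit. So \eqref{eq:phi} is well defined.

Let $\gamma:x\to x'$ and $\delta:x'\to z$, where $x,x',z$ are distinct. There is a $3$-cycle $c$ containing both arrows, and the $3$-cycle $c^2$ contains $\delta\gamma$. Hence
\begin{equation}\label{eq:mult}
\phi(\delta\gamma)=\phi(\delta)\phi(\gamma).
\end{equation}
For $\gamma:x\to x$, define $\phi(\gamma)=\phi(\delta)^{-1}\phi(\delta\gamma)$, where $\delta:x\to z$ and $z\ne x$. If $\delta':x\to z'$ with $z'\notin\{x,z\}$, then \eqref{eq:mult} gives
\[
\phi(\delta')=\phi(\delta'\delta^{-1})\phi(\delta),\qquad \phi(\delta'\gamma)=\phi(\delta'\delta^{-1})\phi(\delta\gamma).
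\]
So $\delta'$ gives the same value as $\delta$. Two choices with the same range can be compared with a third. Thus $\phi$ is defined on all of $\cG$ and fixes the units, and \eqref{eq:mult} holds whenever $z\notin\{x,x'\}$.

Now let $\gamma_1,\gamma_2$ be any arrows such that $\gamma_2\gamma_1$ is defined. As orbits have at least four points, there is an arrow $\delta$ with source $r(\gamma_2)$ whose range is not an endpoint of $\gamma_1$ or $\gamma_2$. Then
\[
\phi(\delta)\phi(\gamma_2\gamma_1)=\phi(\delta\gamma_2\gamma_1)=\phi(\delta\gamma_2)\phi(\gamma_1)=\phi(\delta)\phi(\gamma_2)\phi(\gamma_1).
\]
So $\phi$ is a homomorphism. By \eqref{eq:phi} it is continuous near every arrow with distinct endpoints. Near an isotropy arrow it is given by $\phi(\delta)^{-1}\phi(\delta\gamma)$, with $\delta$ varying in a fixed bisection, so it is continuous there too.

A continuous homomorphism which is the identity on $X$ maps multisections to multisections, and hence $3$-cycles to $3$-cycles. By \eqref{eq:phi} and Lemma \ref{lem:support}, $\phi(c)=\Phi(c)$ for every $3$-cycle $c$. Let $\psi:\cH\to\cG$ be constructed in the same way from $\Phi^{-1}$. Then $\psi\phi$ and $\phi\psi$ fix every $3$-cycle. By Lemma \ref{lem:basic} (iii) they fix every arrow.
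\end{proof}

\section{Main results and their corollaries}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:alt}]
Take $\varepsilon$ and $h$ as in Proposition \ref{prop:space}, and replace $\Phi$ by $\varepsilon^{-1}\Phi$.

In case (E), every arrow lies in an element of the full group. By effectiveness, two elements have the same arrow at $x$ exactly when their homeomorphisms have the same germ at $x$. So $\phi(g_x)=\Phi(g)_{h(x)}$ defines an isomorphism of topological groupoids, and it induces $\Phi$.

In cases (F) and (A), take $\phi$ from Proposition \ref{prop:arrows}. The homomorphisms $\phi,\Phi:\Gamma\to\sF(\cH)$ agree on the normal subgroup $\sA(\cG)$, and they map it onto $\sA(\cH)$. Therefore $\chi(g)=\phi(g)^{-1}\Phi(g)$ centralizes $\sA(\cH)$. By Lemma \ref{lem:basic} (iv), $\chi(g)$ is central in $\sF(\cH)$, and it is trivial if $\cH$ is effective. It follows that $\chi$ is a homomorphism.

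This proves the stated form of $\Phi$, and with it (i) $\Longrightarrow$ (ii) of Theorem \ref{thm:main}. The converse is clear.
\end{proof}

\begin{cor}
Let $\cG$ and $\cH$ be ample groupoids all of whose orbits are infinite. If $\sF(\cG)$ and $\sF(\cH)$ have isomorphic subgroups of finite index, then $\cG\cong\cH$.
\end{cor}

\begin{proof}
A subgroup of finite index contains every copy of $\fA_n$ once $n$ is large enough. By (M) it contains $\sA(\cG)$ or $\sA(\cH)$, respectively. Apply Theorem \ref{thm:alt}.
\end{proof}

\begin{cor}
Let $\cG,\cH$ be effective ample groupoids with nonempty $\sigma$-compact unit spaces $X,Y$, all of whose orbits have at least four points. Let $K,L$ be arbitrary groups. Then
\[
C_c(X,K)\rtimes\sF(\cG)\cong C_c(Y,L)\rtimes\sF(\cH)
\]
if and only if $\cG\cong\cH$ and $K\cong L$.
\end{cor}

\begin{proof}
The group on the left is $\sF(\cG\times K)$. The interior of the isotropy of $\cG\times K$ is $X\times K$, and the quotient by it is $\cG$. Apply Theorem \ref{thm:main}.
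\end{proof}

We turn to Markov shifts. Recall from \cite{Ma1} that a homeomorphism $h:X_A\to X_B$ is a \emph{continuous orbit equivalence} if there are continuous $k,l:X_A\to\Z_+$ with
\[
\sigma_B^{k(x)}(h(\sigma_A(x)))=\sigma_B^{l(x)}(h(x)),\qquad x\in X_A,
\]
and the same holds for $h^{-1}$. Let $\cE_A$ be the groupoid of germs of the local homeomorphisms of $X_A$ obtained by composing a power of $\sigma_A$ with a local inverse of a power of $\sigma_A$. It is ample and effective. Continuous functions to $\Z_+$ are locally constant. Hence $\Gamma_A=\sF(\cE_A)$, and $h$ is a continuous orbit equivalence exactly when it carries $\cE_A$ onto $\cE_B$.

\begin{proof}[Proof of Theorem \ref{thm:markov}]
The implications (iii) $\Longrightarrow$ (ii) $\Longrightarrow$ (i) are now clear. As orbits have at least two points, every arrow of $\cE_A$ or $\cE_B$ lies in a product of at most two transpositions. This gives (ii) $\Longrightarrow$ (iii). For the rest, let $\Phi:\Gamma_A\to\Gamma_B$ be an isomorphism.

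Let $P_A$ be the union of the finite orbits, and put $X'_A=X_A\setminus P_A$. Since $\sigma_A$ is onto, it permutes each finite orbit. So every $x\in P_A$ is periodic and has exactly one preimage. Going backwards, we see that $x$ is determined by $x_1$. Thus $P_A$ is finite. If $x\in P_A$ has least period $q$, put
\[
\kappa_x(z)=(x_1,\dots,x_q,z_1,z_2,\dots)\quad\text{for } z\in U_x=\{z\in X_A\mid z_1=x_1\}.
\]
The sets $\kappa_x^n(U_x)$ decrease and form a neighbourhood basis at $x$. The germ of $\kappa_x$ generates the isotropy group of $\cE_A$ at $x$.

Step 1: the infinite orbits.

Fix $n\ge5$ larger than $|P_A|$ and $|P_B|$. Let $R_A$ be the subgroup of $\Gamma_A$ generated by all its subgroups isomorphic to $\fA_n$. Each such subgroup fixes $P_A$ pointwise, and has trivial germs there because the isotropy groups are cyclic. Together with (M), this gives
\[
\sA(\cE_A|_{X'_A})\subset R_A\subset\sF(\cE_A|_{X'_A}).
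\]
Clearly $\Phi(R_A)=R_B$. By Theorem \ref{thm:alt}, there is a homeomorphism $h:X'_A\to X'_B$ such that
\begin{equation}\label{eq:conj}
\Phi(g)=hgh^{-1}\quad\text{on } X'_B
\end{equation}
for $g\in R_A$. For arbitrary $g\in\Gamma_A$, the homeomorphism $\Phi(g)^{-1}hgh^{-1}$ of $X'_B$ commutes with $R_B$. It preserves the support of every $3$-cycle, so it is the identity. Hence \eqref{eq:conj} holds for all $g\in\Gamma_A$.

Step 2: the non-isolated finite orbits.

Let $y\in P_B$ be non-isolated. By compactness, $(x,y)$ lies in the closure of the graph of $h$ for some $x\in X_A$, and necessarily $x\in P_A$. We show that $h^{-1}(z)\to x$ as $z\to y$.

Choose $x'\ne x$ in the orbit of $x$, and write $\kappa=\kappa_x$. For large $j$, the set $U=\kappa^j(U_x)$ meets $P_A$ only in $x$, and there is a homeomorphism $\beta$ with germs in $\cE_A$ from $U$ onto a neighbourhood of $x'$ disjoint from $U$, with $\beta(x)=x'$. Put $E=U\setminus\kappa(U)$, and define $g\in\Gamma_A$ by
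\[
g=\begin{cases}
\kappa&\text{on } U,\\
\beta^{-1}&\text{on }\beta(E),\\
\beta\kappa^{-1}\beta^{-1}&\text{on }\beta\kappa(U),\\
\mathrm{id}&\text{elsewhere.}
\end{cases}
\]
The points moved by $g$ form the disjoint union of the open sets $g^i(E)\subset X'_A$, $i\in\Z$. These sets shrink to $x$ as $i\to+\infty$ and to $x'$ as $i\to-\infty$. Those with $i\ge0$ cover $U\setminus\{x\}$.

Put $f=\Phi(g)$. Some positive power of $f$ fixes $y$. Its germ at $y$ is nontrivial, because $y$ is a limit of points of $h(U\setminus\{x\})$, none of which is periodic under $f$. So there is an integer $m\ne0$ such that $f^m$ agrees with a positive power of $\kappa_y$ near $y$. Hence a small punctured neighbourhood of $y$ has the form $\bigsqcup_{i\ge0}f^{mi}(K)$, where $K\subset X'_B$ is compact and each of its points is moved by $f$.

By \eqref{eq:conj} and compactness, $h^{-1}(K)$ is covered by finitely many of the sets $g^i(E)$. Therefore the sets $h^{-1}(f^{mi}(K))=g^{mi}(h^{-1}(K))$ shrink to a single point as $i\to+\infty$. So $h^{-1}$ has a limit at $y$, and this limit must be $x$.

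Thus $h^{-1}$ extends continuously to the closure of $X'_B$. By symmetry, $h$ extends to a homeomorphism $\overline{X'_A}\to\overline{X'_B}$, and \eqref{eq:conj} holds on $\overline{X'_B}$.

Step 3: the isolated cycles.

The complement of $\overline{X'_A}$ is the union of the isolated cycles $C$. So
\[
\Gamma_A=\sF\bigl(\cE_A|_{\overline{X'_A}}\bigr)\times\prod_C\Sym(C).
\]
The second factor is the kernel of the action on $\overline{X'_A}$, so $\Phi$ maps it onto the corresponding factor of $\Gamma_B$. Each $\Sym(C)$ is nontrivial and directly indecomposable. By the Krull--Schmidt theorem, $X_A$ and $X_B$ have the same number of isolated cycles of each length. Extend $h$ by bijections between them. Then $h\Gamma_Ah^{-1}=\Gamma_B$, which proves (i) $\Longrightarrow$ (ii).

Suppose finally that no isolated cycle has length two or six. The second factor then has trivial centre, and the first factor is its centralizer. So $\Phi$ respects the product decomposition. By uniqueness of direct decompositions of centreless groups, $\Phi$ maps each $\Sym(C)$ onto some $\Sym(C')$. By (P3), the extension of $h$ can be chosen to implement $\Phi$.
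\end{proof}

Let $\mathcal O_A$ be the $C^*$-algebra of the graph with adjacency matrix $A$, and $\mathcal D_A$ its diagonal subalgebra. For finite graphs without sinks, continuous orbit equivalence is equivalent to isomorphism of the graph groupoids \cite{CW}. The latter is equivalent to diagonal-preserving isomorphism of the graph $C^*$-algebras \cite{BCW}. Hence we have

\begin{cor}
For $A$ and $B$ as in Theorem \ref{thm:markov}, the groups $\Gamma_A$ and $\Gamma_B$ are isomorphic if and only if some isomorphism $\mathcal O_A\to\mathcal O_B$ carries $\mathcal D_A$ onto $\mathcal D_B$.
\end{cor}

We finish with the examples which show that the hypotheses are needed.

\medskip\noindent
{\bf Examples.}

{\bf 1.} \emph{Four cannot be replaced by three in Theorem \ref{thm:main}.} Let $Z$ be the Cantor set, and put
\[
\cG=\cR_3\times\Z_2\times Z,\qquad \cH=\cG\sqcup(\cR_4\times Z),
\]
where $\Z_2$ is the group of order two. Since $\Z_2\wr\fS_3\cong\fS_4\times\Z_2$ and $Z\sqcup Z\cong Z$, both full groups are isomorphic to $C(Z,\fS_4)\times C(Z,\Z_2)$. All orbits of $\cG$ have three points, while $\cH$ also has orbits with four points.

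{\bf 2.} \emph{For effective groupoids, three cannot be replaced by two.} For $H\subset\fS_6$, let $G_H$ be the group of eventually constant sequences in $\fS_6$ with limit in $H$. Let $H$ be the stabilizer of a two-point set, so that $\omega(H)$ is the stabilizer of a partition into three pairs. Then $G_H\cong G_{\omega(H)}$. The group $G_H$ acts faithfully on $\{1,\dots,6\}\times(\N\cup\{\infty\})$. The group $G_{\omega(H)}$ acts faithfully on the quotient of this space in which each of the three pairs at infinity is collapsed to a point. Each group is the full group of the groupoid of germs of its action, and all orbits have at least two points. The first space has six non-isolated points and the second has three.

{\bf 3.} \emph{The factors $\chi$ and $\varepsilon$ do occur.} Let $n\ge4$. In $\sF(\cR_n\times\Z_2)=\Z_2\wr\fS_n$, multiply every element which induces an odd permutation by the nontrivial central element. This is an automorphism which sends transpositions to elements of full support, so no groupoid automorphism induces it. The automorphism $\omega$ of $\sF(\cR_6)=\fS_6$ shows that $\varepsilon$ is needed. It also shows that seven cannot be replaced by six in Theorem \ref{thm:alt}.

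{\bf 4.} \emph{One-point orbits must be excluded in Theorem \ref{thm:markov}.} Let
\[
A=\begin{pmatrix}1&1&1\\0&1&0\\0&0&1\end{pmatrix},\qquad
B=\begin{pmatrix}1&1\\0&1\end{pmatrix}\oplus\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
Each shift has two infinite orbits, which consist of isolated points, have dense union, and are naturally indexed by $\Z_+$. An element of the full group acts on each of them as a bijection which is eventually a translation. Such a bijection is finitary. Hence $\Gamma_A\cong\FSym(\Z_+)\times\FSym(\Z_+)\cong\Gamma_B$. But $X_A$ has one non-isolated point and $X_B$ has two.

\end{document}
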